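\documentclass[UKenglish,11pt]{article}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title{The Separable Index of Pattern-Free Permutations is Linear}
\author{Claude}
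\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Bourneuf, Geniet and Thomassé [SODA '24] proved that a permutation avoiding a pattern of length $k$ is a product of $2^{2^{O(k)}}$ separable permutations, and asked whether polynomially many factors are enough. We prove that $O(k)$ factors are enough. This is optimal: for every $k\ge4$, there is a pattern of length $k$ for which $k-2$ factors are needed. For almost all patterns, the number of factors needed lies between $(1-o(1))k$ and $(2+o(1))k$, although counting only gives the lower bound $k^{1/2+o(1)}$.

The upper bound is obtained by coarsening systems of nested partitions carried by a tree. The lower bound is a Ramsey argument which eliminates one factor at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A decomposition theorem describes the objects of a class as short combinations of basic ones, and its strength depends on how short these combinations are. This paper determines the right length for the factorisation of pattern-avoiding permutations into separable ones.

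A permutation $\sigma$ \emph{contains} the \emph{pattern} $\pi$ if some subsequence of $\sigma$ is in the same relative order as $\pi$, and \emph{avoids} $\pi$ otherwise. The \emph{separable} permutations are generated from the one-element permutation by direct and skew sums. They are also those avoiding $2413$ and $3142$~\cite{BBL}. The \emph{separable index} $\sep(\sigma)$ is the least number of separable permutations whose product is $\sigma$. Let
\[ m_\pi=\max\{\sep(\sigma) : \sigma\text{ avoids }\pi\}. \]
Bonnet, Bourneuf, Geniet and Thomassé~\cite{BBGT} proved that this maximum exists, and that $m_\pi\le 2^{2^{O(k)}}$ when $\pi$ has length $k$. They asked whether a polynomial bound holds~\cite[Question~1.2]{BBGT}, and proposed a single-exponential bound as an intermediate goal. We are not aware of any later improvement.

We prove a linear bound. In the statement, $c_\pi$ is the \emph{Füredi--Hajnal limit} of $\pi$: the least constant such that, for all $n$, every $n\times n$ 0,1-matrix avoiding $\pi$ has at most $c_\pi n$ ones. It is finite by the Marcus--Tardos theorem~\cite{MT}, and Fox~\cite{Fox} showed that $c_\pi=2^{O(k)}$. A \emph{$k$-grid} in a matrix consists of $k$ disjoint intervals of rows and $k$ disjoint intervals of columns such that each of the $k^2$ resulting zones contains a one. All implicit constants in this paper are absolute.

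\begin{theorem}\label{thm:main}
Every pattern $\pi$ of length $k\ge2$ satisfies
\[ m_\pi\le 2k+O(\log c_\pi)=O(k). \]
Moreover, every permutation whose matrix has no $k$-grid has separable index $O(k)$.
\end{theorem}

\subsection{Optimality}

The lower bounds known so far come from counting~\cite{BBGT}. There are $2^{O(n)}$ separable permutations of length $n$, hence $m_\pi=\Omega(\log s_\pi)$, where the \emph{Stanley--Wilf limit} $s_\pi$ is the exponential growth rate of the permutations avoiding $\pi$. The constructions of Fox~\cite{Fox} give patterns with $\log s_\pi=\Omega(\sqrt k)$, see also~\cite{CK}. For almost all patterns, $\log s_\pi=k^{1/2+o(1)}$, the upper bound being a recent result of Geneson~\cite{Geneson}. By a different method, we show that Theorem~\ref{thm:main} has the right order of magnitude.

\begin{theorem}\label{thm:lower}
For every $k\ge4$, there is a pattern $\pi$ of length $k$ with $m_\pi\ge k-2$.
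\end{theorem}

Thus the maximum of $m_\pi$ over the patterns of length $k$ is $\Theta(k)$. For a typical pattern, our two bounds are asymptotically within a factor of two.

\begin{theorem}\label{thm:random}
A uniformly random pattern $\pi$ of length $k$ satisfies
\[ (1-o(1))k\le m_\pi\le(2+o(1))k \]
with probability tending to $1$ as $k\to\infty$.
\end{theorem}

In particular, $m_\pi$ is not $O(1+\log s_\pi)$. This contrasts with sorting a $\pi$-avoiding sequence~\cite{Opler}, or serving it in a binary search tree~\cite{DMWY}, where the counting bound gives the optimal cost per element.

\subsection{An application to graphs}

Let $G$ be a graph whose adjacency matrix has no $r$-grid, for some ordering of the vertices. The proof of~\cite[Theorem~1.4]{BBGT} associates with $G$ a permutation without $O(r)$-grids. It turns any factorisation of this permutation into $m$ separable ones into a subdivision of $G$, with paths of length $m+O(1)$, whose twin-width is at most an absolute constant. Using Theorem~\ref{thm:main} in that proof reduces the length of the paths from $2^{2^{O(r^2)}}$ to $O(r)$.

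\subsection{Overview of the proofs}

We view a permutation as a pair of linear orders, and its separable index as a distance between them. From~\cite{BBGT} we take two lemmas on substitutions and shuffles, and the idea of going through a third order. We do not use almost mixed minors or delayed substitutions.

\paragraph*{Strands.}
The greedy merging procedure of Guillemot and Marx~\cite{GM} gives a binary tree of intervals of the first order. Each of these intervals is cut by the second order into at most $d=O(c_\pi)$ parts, which we call strands. Going down the tree, strands may split or disappear, but never merge. Our task is to reach an order in which all strands are intervals. By symmetry, the same order can then be reached from the second one.

\paragraph*{Two ways of bundling strands.}
One separable factor is enough to decrease the maximum number of strands by one, so $d-1$ factors complete the task. This already gives a single-exponential bound. Alternatively, two factors are enough to halve the maximum number of splits along a branch of the tree. This number is unbounded in general. However, when the tree is close to a path, we can replace it by a tree with polynomially many splits per branch, and then $O(\log d)$ factors suffice.

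\paragraph*{Using the excluded grid.}
If $k$ strands all reach $k$ disjoint subtrees, then they form a $k$-grid. It follows that the region of the tree reached by at least $k$ of the strands of a given node is close to a path. We cut the tree into such regions and treat them simultaneously, with $O(\log d)$ factors in total. Fewer than $k$ strands per node remain, and these are removed one at a time.

\paragraph*{The lower bound.}
Substitute a permutation $\alpha$ into itself many times, and give each entry a twin, adjacent in position but far below in value. In any factorisation, some factor has to pull the twins apart. We show that this forces a factor to be monotone on a whole copy of $\alpha$, so that the separable index exceeds that of $\alpha$. If the twins are suitably ordered, then the avoided pattern only grows by one entry.

\subsection{Perspectives}

We do not determine the leading constant. The factor two in Theorem~\ref{thm:random} appears because the two orders are treated independently.

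\begin{question}
Is $m_\pi=(1+o(1))k$ for almost all patterns of length $k$?
\end{question}

It also remains to find the order of magnitude of $m_\pi$ for each individual pattern; for monotone ones it is only logarithmic in $k$~\cite{BBGT}. Finally, our upper bound is constructive, but we have not tried to match the linear running time obtained in~\cite{BBGT} for a fixed pattern.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains the notation and the known results that we use. Section~\ref{sec:strands} defines strands and proves the two bundling lemmas. Trees close to a path are treated in Section~\ref{sec:thin}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:random}.

\section{Preliminaries}\label{sec:prelim}

Ground sets are finite and non-empty, orders are linear, and logarithms are in base $2$.

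\subsection{Trees}

A \emph{tree on $X$} is a rooted tree whose set of leaves is $X$. Nodes with a single child are allowed, and a tree is \emph{binary} if every node has at most two children. We write $L(v)$ for the set of leaves of the subtree rooted at $v$. Two nodes $u,v$ are \emph{unrelated} if $L(u)\cap L(v)=\emptyset$. A \emph{transversal} of an internal node consists of one element of $L(w)$ for each of its children $w$.

An order on $X$ is \emph{compatible} with the tree if every $L(v)$ is an interval. Choosing such an order amounts to ordering the children of each node. In particular, if a family of subsets of $X$ is \emph{laminar} (any two members are nested or disjoint), then some order makes all its members intervals.

\subsection{Biorders and their distance}

A \emph{biorder} $(X,<,\prec)$ represents the permutation which maps the rank of each element in $<$ to its rank in $\prec$. Patterns correspond to restrictions to subsets of $X$. A subset inducing the pattern $\alpha$ is a \emph{copy} of $\alpha$. A biorder is separable if and only if both of its orders are compatible with a common binary tree~\cite{BBL}. Hence separability is preserved by restriction, by exchanging the two orders, and by reversing either of them.

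Let $\dist(<,\prec)$ be the least $t$ for which there is a sequence of orders $<_0,\dots,<_t$, starting with $<$ and ending with $\prec$, in which each $(X,<_{i-1},<_i)$ is separable. This is a metric, and it equals the separable index of $(X,<,\prec)$, the identity being the empty product. For $Y\subseteq X$, we write $\dist_Y$ for the distance between the restrictions to $Y$.

The next two lemmas are translations of results of~\cite{BBGT}. The first says that products of $t$ separable permutations are closed under substitution: the $i$th step can be performed at all nodes at once.

\begin{lemma}[{\cite[Lemma~2.1]{BBGT}}]\label{lem:subst}
Let $<$ and $\prec$ be compatible with a tree $T$. If every internal node of $T$ has a transversal $R$ with $\dist_R(<,\prec)\le t$, then $\dist(<,\prec)\le t$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~2.2]{BBGT}}]\label{lem:shuffle}
If $X$ is partitioned into at most $2^s$ sets $Y$, each with $\dist_Y(<,\prec)\le t$, then $\dist(<,\prec)\le t+2s$. In particular, any two orders on $n$ elements are at distance at most $2\ceil{\log n}$.
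\end{lemma}

\begin{corollary}\label{cor:degree}
If every node of $T$ has at most $\Delta$ children, then any two orders compatible with $T$ are at distance at most $2\ceil{\log\Delta}$.
\end{corollary}

\subsection{Divisions and grids}

A 0,1-matrix \emph{avoids} $\pi$ if the matrix of $\pi$ cannot be obtained from it by deleting rows and columns and changing ones to zeros. A matrix with a $k$-grid contains every pattern of length $k$. We use two quantitative forms of the Marcus--Tardos theorem.

\begin{theorem}[Fox~\cite{Fox}, see also~\cite{CK}]\label{thm:fox}
An $n\times n$ 0,1-matrix with no $k$-grid has at most $3k2^{8k}n$ ones. In particular, $c_\pi\le3k2^{8k}$ for every pattern $\pi$ of length $k$.
\end{theorem}

\begin{theorem}[Cibulka and Kyn\v{c}l {\cite[Corollary~1.2]{CK}}]\label{thm:ck}
With probability tending to $1$, a uniformly random pattern $\pi$ of length $k$ satisfies $\log c_\pi\le k^{2/3+o(1)}$.
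\end{theorem}

Note also that $c_\pi\ge2$ for patterns of length at least two.

A \emph{division} of a biorder $(X,<_1,<_2)$ consists of a partition $\Rc$ of $X$ into intervals of $<_1$, called \emph{rows}, and a partition $\Cc$ into intervals of $<_2$, called \emph{columns}. Its \emph{cells} are the \emph{non-empty} intersections of a row and a column. The \emph{density} of the biorder is the least $c$ such that every division has at most $c\max(|\Rc|,|\Cc|)$ cells. A $k$-grid in the permutation matrix corresponds to $k$ disjoint intervals of $<_1$ and $k$ disjoint intervals of $<_2$, each of the former meeting each of the latter.

\begin{remark}\label{rmk:density}
A permutation avoiding a pattern $\pi$ of length $k$ has no $k$-grid, and has density at most $c_\pi$. A permutation with no $k$-grid has density at most $3k2^{8k}$.
\end{remark}

To see the density bounds, form the $|\Rc|\times|\Cc|$ matrix with a one for each cell, and pad it with zeros to make it square. Any pattern or grid in this matrix is also present in the permutation.

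\section{Strands}\label{sec:strands}

This section introduces our main tool, and bounds in two different ways the cost of turning strands into intervals.

\subsection{Definitions}

Let $T$ be a tree on $X$. If $\Pc$ is a partition of a set containing $L(v)$, then $\Pc|_v$ denotes the partition it induces on $L(v)$, empty parts being discarded.

A \emph{stranding} $\Pc$ of $T$ assigns to each node $v$ a partition $\Pc_v$ of $L(v)$, in such a way that $\Pc_v$ refines the \emph{inherited partition}
\[ \Pc_v^-=\begin{cases}\Pc_u|_v&\text{if $v$ has parent $u$,}\\ \{X\}&\text{if $v$ is the root.}\end{cases} \]
The parts of $\Pc_v$ are the \emph{strands} at $v$. The \emph{width} of $\Pc$ is the maximum of $|\Pc_v|$. The number of \emph{splits} at $v$ is $s_v(\Pc)=|\Pc_v|-|\Pc_v^-|$, and the \emph{load} of $\Pc$ is the maximum total number of splits along a path from the root to a leaf. An order on $X$ \emph{gathers} $\Pc$ if all strands are intervals.

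The \emph{strand tree} $T_\Pc$ has a node $(v,P)$ for each $v\in T$ and $P\in\Pc_v$, and an additional root. If $v$ has parent $u$, then the parent of $(v,P)$ is the node $(u,P')$ with $P\subseteq P'$. Otherwise, it is the additional root. Identifying $(x,\{x\})$ with $x$, this is a tree on $X$ in which the set of leaves below $(v,P)$ is $P$. Thus an order gathers $\Pc$ if and only if it is compatible with $T_\Pc$.

A stranding $\Qc$ of $T$ is a \emph{$j$-bundling} of $\Pc$ if, for every $v$, each part of $\Qc_v$ is a union of at most $j$ parts of $\Pc_v$.

\begin{remark}\label{rmk:bundling}
Let $\Qc$ be a $j$-bundling of $\Pc$. Assign $\{X\}$ to the root of $T_\Qc$, and to each node $(v,Q)$ the partition of $Q$ into parts of $\Pc_v$. This is a stranding of $T_\Qc$ of width at most $j$, and it is gathered by the same orders as $\Pc$.
\end{remark}

We can therefore gather $\Pc$ by first gathering $\Qc$, and then a stranding of width at most $j$.

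\subsection{Decreasing the width}

\begin{lemma}\label{lem:width}
Let $\Pc$ be a stranding of width at most $d$ of a tree $T$. Every order $<$ compatible with $T$ is at distance at most $d-1$ from an order gathering $\Pc$.
\end{lemma}
\begin{proof}
If $d=1$, then $<$ itself gathers $\Pc$.

Let $d=2$. We use induction on the size of $T$, a single leaf being trivial. If the root has one strand, we reorder the subtree of each child by induction, keep the children in the same order, and conclude by Lemma~\ref{lem:subst}.

Suppose that the root has two strands $A,B$. Let $u_1,\dots,u_s$ be the topmost nodes whose leaves are all in $A$ or all in $B$, listed according to $<$. The blocks $L(u_1),\dots,L(u_s)$ partition $X$. Reorder each block by induction. Then list the blocks contained in $A$ by increasing index, followed by those contained in $B$ by decreasing index. As in~\cite[Lemma~2.2]{BBGT}, this permutation of the blocks is separable: the first block becomes first or last, and the same holds recursively after deleting it. By Lemma~\ref{lem:subst}, the new order is at distance at most $1$ from $<$.

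It remains to check the strands at a proper ancestor $v$ of some $u_i$. The set $L(v)$ meets both $A$ and $B$. Since $|\Pc_v|\le2$, the strands at $v$ must be $A\cap L(v)$ and $B\cap L(v)$. As $L(v)$ is a union of blocks with consecutive indices, both strands are intervals of the new order.

Finally, let $d\ge3$, and proceed by induction on $d$. We construct a $2$-bundling $\Qc$ of width at most $d-1$, from the root downwards. When we reach $v$, the partition $\Qc_v^-$ has at most $d-1$ parts and is refined by $\Pc_v$. If $|\Pc_v|<d$, let $\Qc_v=\Pc_v$. Otherwise, two parts of $\Pc_v$ lie in the same part of $\Qc_v^-$, and we merge them to obtain $\Qc_v$. By induction, $d-2$ steps suffice to gather $\Qc$. One more step gathers $\Pc$, by Remark~\ref{rmk:bundling} and the case $d=2$.
\end{proof}

\subsection{Halving the load}

Our second bundling imitates the splitting of overfull nodes in a B-tree~\cite{BM}.

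\begin{lemma}\label{lem:load}
Let $\Pc$ be a stranding of load at most $\ell$ of a tree $T$. Every order compatible with $T$ is at distance at most $2\ceil{\log(\ell+1)}$ from an order gathering $\Pc$.
\end{lemma}
\begin{proof}
If $\ell=0$, then $\Pc$ has width $1$. Otherwise, we construct a $3$-bundling $\Qc$ of load at most $\floor{\ell/2}$. Once $\Qc$ is gathered, two more steps gather $\Pc$, by Remark~\ref{rmk:bundling} and Lemma~\ref{lem:width}. The result then follows by induction on $\ell$.

We again work from the root downwards. At a node $v$, each $B\in\Qc_v^-$ is the union of $a_B\le3$ parts of $\Pc_v^-$, and of $b_B\ge a_B$ parts of $\Pc_v$. If $b_B=1$, we keep $B$ as a part of $\Qc_v$. Otherwise, we group these $b_B$ parts into pairs, with one triple if $b_B$ is odd, and the union of each group becomes a part of $\Qc_v$.

Let $q_B$ be the number of parts of $\Qc_v$ in $B$, and $e_B\in\{0,1\}$ the number of triples among them. Then
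\[ 2(q_B-1)+e_B=\max(b_B-2,0)\le(b_B-a_B)+\max(a_B-2,0). \]
The last term is $1$ if $a_B=3$, and $0$ otherwise. The sets $B$ with $a_B=3$ are induced by distinct triples at the parent $u$ of $v$. Writing $e_v$ for the number of triples at $v$ and summing over $B$, we get
\[ 2s_v(\Qc)+e_v\le s_v(\Pc)+e_u, \]
where $e_u$ is read as $0$ if $v$ is the root. Along a path from the root to a leaf, these inequalities telescope, and show that the load of $\Qc$ is at most $\ell/2$.
\end{proof}

\section{Paths and thin trees}\label{sec:thin}

We now obtain logarithmic bounds without any assumption on the load, provided that the tree does not branch much.

\subsection{Initial segments with few runs}

We start with a chain of nested intervals. The permutations in the next lemma are, up to conventions, the slot-bounded permutations of~\cite{ALR}. The decomposition in its proof is in the spirit of Simon's factorisation forests~\cite{Simon}.

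\begin{lemma}\label{lem:path}
Let $D\ge2$, and let $(X,<,\prec)$ be a biorder in which every initial segment of $<$ is a union of at most $D$ intervals of $\prec$. Then $\dist(<,\prec)=O(\log D)$.
\end{lemma}
\begin{proof}
Let $I$ be a non-empty interval of $<$. The \emph{runs} of $I$ are the maximal intervals of $(X,\prec)$ contained in $I$. Since $I$ is the difference of two initial segments, it has at most $2D$ runs.

Define a word $w(I)$ by reading $X\setminus I$ in the order $\prec$, and writing $-$ for each element $x<I$ and $+$ for each element $x>I$. Let $r(I)$ be the number of sign changes in $w(I)$. The letters $-$ come from an initial segment of $<$, so $r(I)\le2D$. Note that deleting letters from a word cannot increase its number of sign changes.

If $|I|\ge2$, we cut $I$ greedily into \emph{blocks} $B_1<\dots<B_m$. The block $B_i$ is the longest initial segment of $I\setminus(B_1\cup\dots\cup B_{i-1})$ which is a singleton or satisfies $r(B_i)>r(I)$. Then $m\ge2$, and by maximality
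\begin{equation}\label{eq:blocks}
r(B_i\cup B_{i+1})\le r(I)\qquad\text{for all }i<m.
\end{equation}
The \emph{index} of an element of $I$ is the index of its block.

\begin{claim}\label{clm:monotone}
Let $P$ be a run of $I$. Among the elements of $P$ whose index lies in a given class modulo $3$, the index is weakly monotone along $\prec$.
\end{claim}
\begin{claimproof}
Otherwise, there are three such elements $x\prec y\prec z$ where the index $j$ of $y$ is strictly larger than both other indices, or strictly smaller than both. In the first case, let $J=B_{j-2}\cup B_{j-1}$, so that $x,z<J<y$. In the second, let $J=B_{j+1}\cup B_{j+2}$, so that $y<J<x,z$.

In $w(J)$, the elements $x$ and $z$ have the same sign, and $y$ has the opposite sign. Deleting all letters after $x$, up to and including $z$, therefore removes at least two sign changes. The deleted letters come from elements of $P\subseteq I$, so $w(I)$ is a subword of the remaining word. Hence $r(J)\ge r(I)+2$, contradicting~\eqref{eq:blocks}.
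\end{claimproof}

Start from $X$, and cut intervals into blocks recursively until singletons are reached. This defines a tree $M$ on $X$, whose nodes are intervals of $<$. The value of $r$ strictly increases along the internal nodes of a branch, so a branch has at most $2D+2$ nodes. Let $\Pc_I$ be the partition of $I$ into runs. Each run of a block of $I$ is contained in a run of $I$, so $\Pc$ is a stranding of $M$. It is gathered by $\prec$.

Make $M$ into a binary tree $T$, still compatible with $<$, by inserting auxiliary nodes between each interval $I$ and its blocks. Give each such auxiliary node $v$ the partition $\Pc_I|_v$. This is a stranding of $T$ with no splits at auxiliary nodes, so its load is at most $2D(2D+2)$. By Lemma~\ref{lem:load}, it is gathered by an order $<'$ with $\dist(<,<')=O(\log D)$.

Both $<'$ and $\prec$ are compatible with the strand tree $M_\Pc$, whose root has a single child. By Lemma~\ref{lem:subst}, it now suffices to prove $\dist_R(<',\prec)=O(\log D)$ when $R$ is a transversal of an internal node $(I,P)$ of $M_\Pc$. Such a set is contained in $P$, and has at most $2D$ elements in each block of $I$. We compare both orders with $<$ on $R$.

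Let $v$ be $I$, or an auxiliary node between $I$ and its blocks. If $R\cap L(v)$ is non-empty, then it is the intersection of $R$ with the strand $P\cap L(v)$. It is thus an interval of $(R,<')$, as well as of $(R,<)$. These sets and the singletons form a tree on $R$ in which every node has at most $4D$ children. Corollary~\ref{cor:degree} gives $\dist_R(<,<')=O(\log D)$.

Next, split $R$ into $R_0,R_1,R_2$ according to the index modulo $3$. By Claim~\ref{clm:monotone}, the sets $R_j\cap B_i$ are intervals of both $(R_j,<)$ and $(R_j,\prec)$, and these two orders list them in the same or in opposite ways. Each has at most $2D$ elements, so Lemmas~\ref{lem:subst} and~\ref{lem:shuffle} give $\dist_{R_j}(<,\prec)\le2\ceil{\log 2D}$. By Lemma~\ref{lem:shuffle} again, $\dist_R(<,\prec)\le2\ceil{\log 2D}+4$.
\end{proof}

\subsection{Trees with few large branches}

The usual device of ordering children by weight extends Lemma~\ref{lem:path} to trees. It will be essential that the dependence on the number of branches is doubly logarithmic.

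\begin{lemma}\label{lem:thin}
Let $d,N\ge2$, and let $T$ be a binary tree compatible with $<$ in which every $L(v)$ is a union of at most $d$ intervals of $\prec$. Call $v$ \emph{large} if $|L(v)|>d$. If $T$ does not have $N$ pairwise unrelated large nodes, then $\dist(<,\prec)=O(\log d+\log\log N)$.
\end{lemma}
\begin{proof}
Let $\mu(v)<N$ be the maximum number of pairwise unrelated large nodes in the subtree rooted at $v$. Whenever $v$ has two children, order them as $v_1,v_2$ with $\mu(v_1)\ge\mu(v_2)$. Since $\mu(v_1)+\mu(v_2)\le\mu(v)$, we have $\mu(v_2)\le\mu(v)/2$. This defines an order $<'$ compatible with the binary tree $T$, so $\dist(<,<')\le1$.

The initial segment of $<'$ ending with a leaf $x$ consists of $x$ and of the sets $L(v_1)$, where $v$ ranges over the nodes at which the path from the root to $x$ takes the second child. As $\mu$ is at least halved at each of these nodes, at most $1+\log N$ of them are large. The others lie in the subtree of the topmost node of the path which is not large. Together with $x$, they contribute at most $d$ elements. Hence the initial segment is a union of at most $d(2+\log N)$ intervals of $\prec$, and we apply Lemma~\ref{lem:path} to $<'$ and $\prec$.
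\end{proof}

\section{Factoring grid-free permutations}\label{sec:upper}

We combine the two previous sections to gather strandings without large grids, and then deduce the upper bound.

\subsection{Reducing the width to the size of the grid}

A \emph{$k$-grid} in a stranding consists of $k$ distinct strands at a node $u$, and $k$ pairwise unrelated descendants $v_1,\dots,v_k$ of $u$, such that each of the strands meets each $L(v_i)$.

\begin{theorem}\label{thm:stranding}
Let $k,d\ge2$, and let $\Pc$ be a stranding of a binary tree $T$, with width at most $d$ and no $k$-grid. If $<$ is compatible with $T$ and $\prec$ gathers $\Pc$, then
\[ \dist(<,\prec)\le k+O(\log d). \]
\end{theorem}
\begin{proof}
The nodes of $T_\Pc$ have at most $2d$ children. By Corollary~\ref{cor:degree}, any two orders gathering $\Pc$ are therefore at distance $O(\log d)$. If $d<k$, the result follows from Lemma~\ref{lem:width}. Assume that $k\le d$.

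We mark nodes of $T$, starting with the root. If $u$ is a marked internal node, its \emph{successors} are the topmost proper descendants $v$ of $u$ such that $L(v)$ meets fewer than $k$ parts of $\Pc_u$. We mark them and continue. A leaf meets only one part, so the leaf sets of the successors partition $L(u)$. The marked nodes thus form a tree $M$ on $X$, in which the children of a node are its successors.

Call an order on $X$ \emph{tame} if, for every $v\in T$, the set $L(v)$ is a union of at most $d$ of its intervals. For instance, $\prec$ is tame.

\begin{claim}\label{clm:region}
Let $u$ be a marked internal node, and let $R\subseteq L(u)$ have at most $d$ elements below each successor of $u$. Then every tame order $<'$ satisfies $\dist_R(<,<')=O(\log d)$.
\end{claim}
\begin{claimproof}
From the subtree rooted at $u$, delete the nodes with no leaf in $R$. This leaves a binary tree on $R$, to which we apply Lemma~\ref{lem:thin}. A large node of this tree is neither a successor of $u$ nor a descendant of one. So if $v\ne u$ is large, then its leaf set in $T$ meets at least $k$ parts of $\Pc_u$.

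There are at most $d^k$ ways to choose $k$ parts of $\Pc_u$. Among $N=kd^k$ pairwise unrelated large nodes, $k$ would therefore meet the same $k$ parts, and form a $k$-grid. Thus the lemma applies with this value of $N$. Since $k\le d$, we have $\log\log N=O(\log d)$.
\end{claimproof}

\begin{claim}\label{clm:tame}
If two tame orders gather a common stranding of $M$ of width at most $d$, then they are at distance $O(\log d)$.
\end{claim}
\begin{claimproof}
Apply Lemma~\ref{lem:subst} to the strand tree. A transversal of its root has at most $d$ elements, and is handled by Lemma~\ref{lem:shuffle}. A transversal of an internal node $(u,P)$ has at most $d$ elements below each successor of $u$. On such a set, both orders are at distance $O(\log d)$ from $<$, by Claim~\ref{clm:region}.
\end{claimproof}

We go from $<$ to $\prec$ through two intermediate orders. For a node $v$ other than the root, let $a(v)$ be its closest marked proper ancestor. Define
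\[ \Qc_v=\begin{cases}
\{X\}&\text{if $v$ is the root,}\\
\Pc_{a(v)}|_v&\text{if $v$ is any other marked node,}\\
\Qc_{a(v)}|_v&\text{if $v$ is not marked.}
\end{cases} \]
Since $\Pc_u$ refines $\Qc_u$ for every marked node $u$, this is a stranding of $T$. By the choice of successors, its width is at most $k-1$. Lemma~\ref{lem:width} gives an order $<_1$ gathering $\Qc$ with $\dist(<,<_1)\le k-2$. This order is tame.

Now consider the family consisting of the parts of $\Pc_u$ for all marked nodes $u$, and of the parts of $\Pc_{a(v)}|_v$ for all nodes $v$ other than the root. The members containing a given element $x$ form a chain, as they decrease along the path from the root to $x$. Hence the family is laminar. Let $<_2$ be an order in which all its members are intervals. It is tame, because each $\Pc_{a(v)}|_v$ has at most $d$ parts.

Restricted to the marked nodes, $\Qc$ and $\Pc$ are strandings of $M$ of width at most $d$. The first is gathered by $<_1$ and $<_2$, and the second by $<_2$ and $\prec$. By Claim~\ref{clm:tame},
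\[ \dist(<,\prec)\le\dist(<,<_1)+\dist(<_1,<_2)+\dist(<_2,\prec)\le k+O(\log d).\qedhere \]
\end{proof}

\subsection{From divisions to strands}

The following lemma is a form of the greedy argument of Guillemot and Marx~\cite{GM}, see also~\cite{BKTW}. We include its short proof.

\begin{lemma}\label{lem:divisions}
A biorder of density at most $c$ has a sequence of divisions, starting with a single row and a single column and ending with singletons, such that each division is obtained from the previous one by splitting one row or one column in two, and every row and column of every division contains at most $3c$ cells.
\end{lemma}
\begin{proof}
We construct the sequence backwards, starting with singletons. Suppose that the current division has $p\ge2$ rows and at most $p$ columns, the other case being symmetric. It has at most $cp$ cells. Among $\floor{p/2}\ge p/3$ disjoint pairs of consecutive rows, one pair contains at most $3c$ cells. Merge this pair. The new row has at most $3c$ cells, and no column gains a cell.
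\end{proof}

\begin{theorem}\label{thm:density}
Let $k\ge2$. If $\sigma$ has density at most $c$ and no $k$-grid, then $\sep(\sigma)\le2k+O(1+\log c)$.
\end{theorem}
\begin{proof}
Write $\sigma=(X,<_1,<_2)$, and take the sequence given by Lemma~\ref{lem:divisions}. The cells of all its divisions form a laminar family. Let $\prec$ be an order in which they are all intervals.

The rows occurring in the sequence are the nodes of a binary tree $T$ compatible with $<_1$. For a node $v$, let $\Pc_v$ be the partition of $L(v)$ into cells, in the first division which has $L(v)$ as a row. This is a stranding of width at most $3c$, and $\prec$ gathers it.

Distinct strands at a node lie in disjoint intervals of $<_2$, while unrelated nodes are disjoint intervals of $<_1$. A $k$-grid in $\Pc$ would thus give a $k$-grid in $\sigma$. By Theorem~\ref{thm:stranding}, $\dist(<_1,\prec)\le k+O(\log 3c)$. The same argument with columns gives $\dist(<_2,\prec)\le k+O(\log 3c)$, and the result follows from the triangle inequality.
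\end{proof}

Both statements of Theorem~\ref{thm:main} follow from Theorem~\ref{thm:density}, Remark~\ref{rmk:density} and Theorem~\ref{thm:fox}.

\section{Permutations requiring many factors}\label{sec:lower}

This section describes an operation which increases the separable index, and iterates it to prove the lower bounds.

\subsection{Inflations}

The \emph{inflation} $\alpha[\beta]$ is obtained by replacing each element of $\alpha$ by a \emph{block}, which is a copy of $\beta$ and an interval of both orders. This operation is associative. We write $\alpha^{[1]}=\alpha$ and $\alpha^{[n+1]}=\alpha[\alpha^{[n]}]$. The first part of the next lemma is folklore (see~\cite{JV} for Ramsey properties of this kind), and the second is a moving-knife argument as in~\cite{DS}.

\begin{lemma}\label{lem:ramsey}
Let $\beta$ be a permutation and $q\ge1$.
\begin{enumerate}
\item Every colouring of the elements of $\beta^{[q]}$ with $q$ colours has a monochromatic copy of $\beta$.
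\item Let $Z_1,\dots,Z_q$ be disjoint copies of $\beta^{[q]}$, and let $<'$ be an arbitrary order on their union. There are copies $A_j\subseteq Z_j$ of $\beta$, for $1\le j\le q$, which lie in pairwise disjoint intervals of $<'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is trivial for $q=1$. For $q\ge2$, write $\beta^{[q]}=\beta[\beta^{[q-1]}]$. If some block misses colour $q$, apply induction to it. Otherwise, pick an element of colour $q$ in each block.

For the second statement, we cut off $q$ successive intervals of $<'$, each serving one of the sets $Z_j$. At each step, take the shortest initial segment of what remains that contains a copy of $\beta$ within a set $Z_j$ not served yet. Let $A_j$ be this copy. By minimality, the last element of the segment is in $Z_j$, and the segment contains no copy of $\beta$ within another unserved set. After $i<q$ steps, an unserved set is thus divided between $i$ segments, in which it has no copy of $\beta$, and the remainder. By the first statement, it has a copy of $\beta$ in the remainder, so the process can continue.
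\end{proof}

\subsection{Eliminating a factor}

Give each element $z$ of a set $Z$ a new element $z'$, its \emph{twin}. For $Y\subseteq Z$, let $\widehat Y=Y\cup\{y':y\in Y\}$. We say that $Y$ is \emph{paired} in an order on $\widehat Z$ if, for every $y\in Y$, the elements $y$ and $y'$ are consecutive in the restriction of this order to $\widehat Y$.

In the next lemma, $Z$ carries a fixed biorder, to which the word `copy' always refers. The orders $<_1,<_2$ need not be related to this biorder.

\begin{lemma}\label{lem:step}
For every permutation $\alpha$ and every $n\ge1$, there is an integer $N=N(\alpha,n)$ with the following property. Let $Z$ be a copy of $\alpha^{[N]}$, and let $(\widehat Z,<_1,<_2)$ be a separable biorder such that $Z$ is paired in $<_1$. Then $Z$ contains
\begin{enumerate}
\item[(a)] a copy of $\alpha$ on which $<_1$ and $<_2$ are equal or opposite, or
\item[(b)] a copy of $\alpha^{[n]}$ which is paired in $<_2$.
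\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=\alpha^{[8]}$, $q=|\alpha|^n$ and $N=n+8q$. Then $\alpha^{[N]}=\alpha^{[n]}[\beta^{[q]}]$, so $Z$ consists of $q$ blocks $Z_1,\dots,Z_q$, each a copy of $\beta^{[q]}$. By Lemma~\ref{lem:ramsey}, there are copies $A_j\subseteq Z_j$ of $\beta$ lying in pairwise disjoint intervals of $(Z,<_1)$. Let $A$ be their union, and restrict $<_1$ and $<_2$ to $\widehat A$ from now on. Since $Z$ is paired, each $\widehat{A_j}$ is an interval of $<_1$.

Let $S$ be a tree on $\widehat A$, compatible with $<_1$ and $<_2$, in which every internal node has exactly two children. The \emph{sign} of an internal node records whether the two orders agree on its children. The \emph{pieces} of $\widehat{A_j}$ are the topmost nodes $u$ with $L(u)\subseteq\widehat{A_j}$. Their leaf sets partition $\widehat{A_j}$.

Suppose first that for every $j$, some piece of $\widehat{A_j}$ contains an element $y_j$ together with its twin. These $q$ pieces are disjoint intervals of $<_2$, so $\{y_1,\dots,y_q\}$ is paired in $<_2$. This set has one element in each block, hence is a copy of $\alpha^{[n]}$, and (b) holds.

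Otherwise, fix $j$ such that no piece of $\widehat{A_j}$ contains an element together with its twin. In particular, none of these pieces is the root. For $x\in A_j$, let $u(x)$ be the piece containing $x$, and $p(x)$ the parent of $u(x)$. Colour $x$ with three bits:
\begin{itemize}
\item whether $x<_1x'$,
\item whether $u(x)$ is the first or the second child of $p(x)$ for $<_1$, and
\item the sign of $p(x)$.
\end{itemize}
As $A_j$ is a copy of $\alpha^{[8]}$, Lemma~\ref{lem:ramsey} gives a monochromatic copy $Y\subseteq A_j$ of $\alpha$.

Consider $x<_1y$ in $Y$. Their first bits agree, so either $x<_1x'<_1y$ or $x<_1y'<_1y$. A piece containing $x$ and $y$ would then contain one of their twins. Hence $u(x)\ne u(y)$.

Suppose that both pieces are first children. The interval $L(p(x))$ of $<_1$ starts with $L(u(x))$, and is not contained in $\widehat{A_j}$. It therefore extends beyond the last element of $\widehat{A_j}$, and contains $y$. So $p(x)$ is the closest common ancestor of $x$ and $y$. Symmetrically, if both pieces are second children, then this ancestor is $p(y)$. In both cases, the third bit of the common colour determines whether $<_1$ and $<_2$ agree on $\{x,y\}$. The answer is the same for all pairs in $Y$, and (a) holds.
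\end{proof}

A \emph{doubling} of a biorder on $Z$ is any extension $(\widehat Z,<,\prec)$ of it such that $Z$ is paired in $<$, and all twins precede all elements of $Z$ in $\prec$. The order $\prec$ among the twins is arbitrary.

\begin{lemma}\label{lem:doubling}
If $\sep(\alpha)\ge2$, then there is an $N$ such that every doubling $\sigma$ of $\alpha^{[N]}$ satisfies $\sep(\sigma)\ge\sep(\alpha)+1$.
\end{lemma}
\begin{proof}
Let $t=\sep(\alpha)$. Define $n_t=1$ and $n_{i-1}=N(\alpha,n_i)$ for $i=t,\dots,1$, and let $N=n_0$. Suppose that a doubling $(\widehat Z,<,\prec)$ of $\alpha^{[N]}$ has separable index at most $t$. Take orders $<_0,\dots,<_t$ going from $<$ to $\prec$ such that consecutive ones form separable biorders.

There is no copy $Y\subseteq Z$ of $\alpha$ on which two consecutive orders $<_{i-1},<_i$ are equal or opposite. Indeed, since $t\ge2$, one of the indices $i-1,i$ differs from $0$ and $t$. Delete the corresponding order from the sequence. Reversing an order preserves separability, so consecutive orders still form separable biorders on $Y$. This would give $\sep(\alpha)\le t-1$.

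The set $Z$ is a copy of $\alpha^{[n_0]}$ paired in $<_0$. Given a copy of $\alpha^{[n_{i-1}]}$ paired in $<_{i-1}$, apply Lemma~\ref{lem:step} to it, with the orders $<_{i-1}$ and $<_i$. Outcome (a) has just been excluded, so we obtain a copy of $\alpha^{[n_i]}$ paired in $<_i$. After $t$ steps, we have a copy $Y$ of $\alpha$ paired in $\prec$. But $|Y|\ge2$, and all twins precede $Y$ in $\prec$. The last element of $Y$ is therefore not next to its twin, a contradiction.
\end{proof}

\subsection{Growing the pattern}

A permutation is \emph{simple} if its only non-empty subsets that are intervals of both orders are the singletons and the whole set. If $\alpha$ and $\beta$ avoid a simple pattern $\tau$, then so does $\alpha[\beta]$. Indeed, a copy of $\tau$ either lies in one block, or has at most one element in each block. We now refer to the first order as the position, and to the second as the height.

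\begin{lemma}\label{lem:grow}
Let $\tau$ be a simple permutation of length at least $4$, and let $\pi$ be obtained by inserting into $\tau$ a new lowest entry. Then $m_\pi\ge m_\tau+1$. Furthermore, if the position of the new entry is neither first, nor last, nor adjacent to the lowest entry of $\tau$, then $\pi$ is simple.
\end{lemma}
\begin{proof}
Let $\alpha$ avoid $\tau$ and satisfy $\sep(\alpha)=m_\tau$. At least one of the non-separable permutations $2413$ and $3142$ avoids $\tau$, so $m_\tau\ge2$. Take $N$ from Lemma~\ref{lem:doubling}. Let $\sigma$ be a doubling of $\alpha^{[N]}$ whose twins form a decreasing sequence if the two lowest entries of $\pi$ appear in increasing order, and an increasing sequence otherwise. Then $\sep(\sigma)\ge m_\tau+1$.

Suppose that $\sigma$ contains a copy of $\pi$. The twins in this copy are its lowest entries. By the choice of their direction, there is at most one of them. Deleting the lowest entry thus leaves a copy of $\tau$ in $\alpha^{[N]}$, which is impossible as $\tau$ is simple. So $\sigma$ avoids $\pi$, and $m_\pi\ge m_\tau+1$.

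For the second statement, let $I$ be an interval of both orders of $\pi$, with $2\le|I|<|\pi|$. Since $\tau$ is simple, $I$ contains either all entries of $\tau$ or exactly one. In the first case, the new entry is first or last. In the second, $I$ consists of the new entry and the lowest entry of $\tau$, which are then adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct a simple permutation $\pi_k$ of length $k$ with $m_{\pi_k}\ge k-2$. Let $\pi_4=2413$, which is simple and is avoided by the non-separable permutation $3142$. Given $\pi_k$, there are $k-1\ge3$ gaps between its consecutive entries, and at most two of them are adjacent to its lowest entry. Insert a new lowest entry in another gap. By Lemma~\ref{lem:grow}, the result is a suitable $\pi_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The upper bound follows from Theorems~\ref{thm:main} and~\ref{thm:ck}.

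For the lower bound, generate $\pi$ by giving its entries, from highest to lowest, independent uniform positions in $[0,1]$. Let $q=\floor{k^{1/4}}$, which we may assume is at least $4$. Divide $[0,1]$ into $q$ equal intervals, and the $q^3$ highest entries into $q$ consecutive groups of size $q^2$. With probability at least $1-q^2e^{-q}$, every group has an entry in every interval. Condition on this event. We can then choose, among these entries, a copy $K$ of the permutation $\pi_q$ from the previous proof, with one entry in each interval. The positions of $K$ cut $[0,1]$ into gaps of length at most $2/q$.

Reveal the remaining entries from highest to lowest. Reject an entry if it falls in the first gap of the current set $K$, in its last gap, or in one of the two gaps adjacent to its lowest entry. Otherwise, add the entry to $K$. By Lemma~\ref{lem:grow}, the pattern $\kappa$ induced by $K$ remains simple, and satisfies $m_\kappa\ge|K|-2$ throughout.

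Gaps can only shrink, so each entry is rejected with probability at most $8/q$. By Markov's inequality, with probability at least $1-8/\sqrt q$, at most $k/\sqrt q$ entries are rejected. Every permutation avoiding the final pattern $\kappa$ also avoids $\pi$, so in this case
\[ m_\pi\ge m_\kappa\ge k-q^3-\frac{k}{\sqrt q}-2=(1-o(1))k.\qedhere \]
\end{proof}

\end{document}
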